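\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand{\rem}{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Rank formula for quadrics]{Rank formula for the points and the singular subspaces of a quadric over a prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Q$ be a non-degenerate quadratic form in $n$ variables over $\F_p$, and let $M_s$ be the incidence matrix of the points of the quadric $Q=0$ and its totally singular subspaces of dimension $s$. We prove a closed formula for the $p$-rank of $M_s$, valid for every prime $p$ and all $n\ge 2s+3$, and we describe the null space of $M_s$. This is the orthogonal analogue of Hamada's formula over a prime field. In contrast to the case of the projective space, polynomials of low degree do not account for the whole null space. The missing vectors come from the binomial coefficients of the $p$-adic function $Q/p$.
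\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $p$ be a prime, and let $V$ be a vector space of dimension $n$ over $\F=\F_p$. A point is a subspace of $V$ of dimension one. We put $T(z)=1+z+\dots+z^{p-1}$, and denote by $[z^d]A(z)$ the coefficient of $z^d$ in a series $A(z)$. Hamada [H] determined the $p$-rank of the incidence matrix of points and $s$-dimensional subspaces over any finite field. Over $\F$ it equals
\begin{equation*}\tag{*}
\frac{p^n-1}{p-1}-\sum_{j=1}^{s-1}[z^{j(p-1)}]\,T(z)^n .
\end{equation*}
The underlying module structure was found by Bardoe--Sin [BS].

It is natural to ask the same question for the classical polar spaces; see [S2] for a survey of such problems. For symplectic spaces the answer was given by Sin [S1] over prime fields of odd order, and by Chandler--Sin--Xiang [CSX1], [CSX2] in general. For quadrics, the incidence of points and hyperplanes was treated by Blokhuis--Moorhouse [BM] and Arslan--Sin [AS]. To our knowledge, no formula has been known for points and totally singular subspaces of arbitrary dimension, even over a prime field.

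Let $Q$ be a quadratic form on $V$, with polar form $B(u,v)=Q(u+v)-Q(u)-Q(v)$. We say that $Q$ is non-degenerate if $B$ is; thus $n$ is even when $p=2$. A subspace is called singular if $Q$ vanishes identically on it. Let $X$ be the set of singular points, and let $M_s$ be the incidence matrix of singular $s$-dimensional subspaces and $X$. Our main result (Corollary \ref{rank}) says that, for $Q$ non-degenerate of any type and $n\ge 2s+3$,
\begin{equation*}\tag{**}
\rank_p M_s=|X|-\sum_{j=1}^{s-1}[z^{j(p-1)}]\,\frac{(1-z^2)\,T(z)^n}{1-z^{p+1}} .
\end{equation*}
We do not treat the fields of non-prime order, nor the three remaining dimensions $n=2s,\,2s+1,\,2s+2$. Some restriction on $n$ is necessary (see Remark \ref{last}).

We deduce (**) from a description of the functions on the cone $Q=0$ which have degree at most $D$ on every singular subspace (Theorem \ref{main}). Functions of this kind are called weakly polynomial by Kazhdan--Ziegler [KZ]. They showed that on a variety of high rank such functions are restrictions of polynomials of the same degree, provided that the field is large compared with the degree. In our situation the degree may exceed $p$, and further functions appear. If $\wt Q$ is a $p$-adic lift of $Q$, then $\wt Q/p$ is integral on the cone, and $\binom{\wt Q/p}{k}$ has degree at most $k(p+1)$ on each singular subspace. These functions are responsible for the denominator in (**). The main point is to show that there are no others.

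Three known techniques enter the proof. The degree estimates for $p$-adic valued functions are of the kind used by Wilson [Wi] and Tao--Ziegler [TZ]. We count monomials by the bracketing rule of Greene--Kleitman [GK], and we pass from a Lie algebra to a finite group by taking initial forms, in the spirit of Wong [Wo]. What we need of these techniques is proved below.

In Section 1 we recall the proof of (*) and collect some facts on degrees. In Section 2 we prove the main theorem, assuming a proposition on functions on an affine space. This proposition is proved in Section 3.

\section{Rank formula for the projective space}

\para\label{symbol}
Let $E$ be a vector space of dimension $n$ over $\F$, with coordinates $x_1,\dots,x_n$. A function $f:E\to\F$ is given by a unique polynomial whose exponents are all less than $p$, and $\deg f$ is the degree of this polynomial. Put $\Delta_uf(v)=f(v+u)-f(v)$. Then $\deg f\le d$ if and only if all the $(d+1)$-fold differences of $f$ vanish. The graded ring associated to the degree filtration is
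\[
R(E)=\bigoplus_dR_d=\F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p),
\]
with Hilbert series $T(z)^n$. If $\deg f\le d$, we call the image of $f$ in $R_d$ its symbol in degree $d$. The operator $\Delta_u$ induces the derivation $\partial_u$ on symbols. The top component $R_{n(p-1)}$ is a line, and multiplication into it is a perfect pairing. Since $\sum_{c\in\F}c^i=0$ for $0\le i<p-1$, we have
\begin{equation*}\tag{\ref{symbol}.1}
\sum_{v\in E}f(v)\ne0\quad\text{if and only if}\quad\deg f=n(p-1).
\end{equation*}
We also use the ring $\check R(E)=\Sym(E)/(u^p\mid u\in E)$. It acts on $R(E)$ by $u\mapsto\partial_u$, and this identifies $\check R_d$ with the dual of $R_d$.

The following classical fact gives (*).

\begin{lem}\label{ham}
Assume that $n\ge s\ge 1$, that $f(0)=0$, and that $f(cv)=f(v)$ for $c\in\F^\times$. Then $f$ has sum zero over the points of every $s$-dimensional subspace if and only if $\deg f\le(s-1)(p-1)$.
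\end{lem}

\begin{proof}
The sum over the points of $S$ equals $-\sum_{v\in S}f(v)$, so the ``if'' part follows from (\ref{symbol}.1). For the converse, note that every monomial $x^\alpha$ in $f$ has degree divisible by $p-1$. Regard $\sum_{t\in\F^s}f(t_1v_1+\dots+t_sv_s)$ as a polynomial in $v_1,\dots,v_s$. The monomial $x^\alpha$ contributes one term $v_1^{\beta_1}\cdots v_s^{\beta_s}$ for each decomposition $\alpha=\beta_1+\dots+\beta_s$ in which all the $|\beta_i|$ are positive multiples of $p-1$. The coefficients are non-zero since $\alpha_i<p$, and different $\alpha$ give different terms. If $\deg f>(s-1)(p-1)$, such a decomposition exists for some $\alpha$. Hence the sum is non-zero for some $v_1,\dots,v_s$. These vectors are independent, for otherwise each value of $f$ would be counted a multiple of $p$ times.
\end{proof}

\para\label{div}
We identify $R(E)$ with the subalgebra generated by $E^*$ in the divided power algebra of $E^*$. Let $Q$ be a quadratic form on $E$. We write $Q$ also for its symbol in $R_2$, and $Q^{(r)}$ for the $r$-th divided power of this symbol. For linear forms $\ell,\ell'$, the element $(\ell\ell')^{(r)}$ equals $(\ell\ell')^r/r!$ if $r<p$, and is zero if $r\ge p$. Moreover
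\[
(Q_1+Q_2)^{(r)}=\sum_iQ_1^{(i)}Q_2^{(r-i)} .
\]
It follows that $Q^{(r)}\in R_{2r}$. This element is invariant under the orthogonal group $O(E)$, and
\[
Q^{(r)}Q^{(r')}=\binom{r+r'}{r}Q^{(r+r')},\qquad \partial_uQ^{(r)}=B(u,\cdot)\,Q^{(r-1)} .
\]

\para
Let $\nu$ be the valuation on $\Z_p$, and let $[c]\in\Z_p$ be the Teichm\"uller lift of $c\in\F$. We say that a function $G:E\to\Z_p$ has type $\delta$ if, for every $t$, the values of all the $t$-fold differences of $G$ have valuation at least $(t-\delta)/(p-1)$. Functions of type $\delta$ form a $\Z_p$-module. By the Leibniz rule, types add under multiplication. If $G$ has type $\delta$ and is divisible by $p$, then $G/p$ has type $\delta+p-1$.

\begin{lem}\label{type}
\begin{enumerate}
\item For $\ell\in E^*$, the function $[\ell]$ has type $1$.
\item If $G$ has type $\delta\ge1$, then $\binom Gk \bmod p$ has degree at most $k\delta$.
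\item If $G$ has type $2$, then the symbol of $\binom Gk\bmod p$ in degree $2k$ is the $k$-th divided power of the symbol of $G\bmod p$ in degree $2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) it is enough to consider the function $c\mapsto[c]$ on $\F$ and the powers of $\Delta=\Delta_1$. Let $I$ be the module of functions $\F\to\Z_p$ with sum zero. The operator $\Delta^{p-1}$ is congruent modulo $p$ to the sum of all translations, so $\Delta^{p-1}I\subset pI$. Since $[c]\equiv c$, we have $\Delta^2[c]\in pI$. Hence $\Delta^t[c]$ has valuation at least $1+\lfloor(t-2)/(p-1)\rfloor$ for $t\ge2$, and (i) follows.

Next regard $G$ as a periodic function on $\Z^n$, with Mahler expansion $G(a)=\sum_\alpha c_\alpha\binom a\alpha$. Put $\nu_\alpha=\nu(c_\alpha)$. The hypothesis gives
\[
|\alpha|\le\delta+(p-1)\nu_\alpha\le\delta p^{\nu_\alpha}.
\]
In $\F[[z]]$ we have $(1+z)^{c_\alpha}=1+Y_\alpha$, where $Y_\alpha$ is divisible by $z^{p^{\nu_\alpha}}$. Thus
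\[
(1+z)^{G(a)}=\prod_\alpha\ \sum_{i\ge0}\binom{\binom a\alpha}{i}Y_\alpha^i .
\]
The coefficient of $Y_\alpha^i$ is an integer valued polynomial in $a$ of degree $i|\alpha|$. So the coefficient of $z^k$ is killed by all the $(k\delta+1)$-fold differences, which proves (ii).

If $\delta=2$, then $|\alpha|<2p^{\nu_\alpha}$ unless $|\alpha|=2$ and $\nu_\alpha=0$. Hence, modulo terms of degree less than $2k$, we may replace $G$ by $\sum_{|\alpha|=2}c_\alpha\binom a\alpha$. The graded ring associated to the integer valued polynomials is the divided power algebra, and in it $\binom{\cdot}{k}$ induces the $k$-th divided power. This proves (iii).
\end{proof}

\section{Rank formula for the quadric}

\para
Let $(V,Q)$ be a non-degenerate quadratic space of dimension $n$, and put $C(V)=\{v\in V\mid Q(v)=0\}$. For an integer $D$, let $\W_D(V)$ be the space of functions $f:C(V)\to\F$ such that $f(cv)=c^Df(v)$ for $c\in\F^\times$, and such that $\deg f|_S\le D$ for every singular subspace $S$. This space is zero if $D<0$. We define integers $a_n(d)$ by
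\[
A_n(z)=\frac{(1-z^2)\,T(z)^n}{1-z^{p+1}}=\sum_d a_n(d)z^d .
\]

\para\label{eta}
Choose coordinates in which $Q=x_1y_1+\dots+x_my_m+Q_0$, where $Q_0$ is anisotropic in at most two further variables. Lift $Q_0$ to a form $\wt Q_0$ over $\Z_p$, and put $\wt Q=\sum x_iy_i+\wt Q_0$. Let $[v]$ be the coordinatewise Teichm\"uller lift of $v$. For $v\in C(V)$ and $k\ge0$ we put
\[
\Phi(v)=\frac{\wt Q([v])}{p},\qquad
\theta_k(v)=\binom{\Phi(v)}{k}\bmod p,\qquad
\eta_k(v)=-\sum_{c\in\F^\times}c^{-2k}\theta_k(cv).
\]
On a singular subspace, $\Phi$ has type $p+1$ by Lemma \ref{type} (i). Hence $\theta_k$ and $\eta_k$ have degree at most $k(p+1)$ there. We have $\eta_k(cv)=c^{2k}\eta_k(v)$, and $2k\equiv k(p+1)$ modulo $p-1$. Therefore $\eta_k\in\W_{k(p+1)}(V)$.

Since $\Phi(cv)=[c]^2\Phi(v)$ and $(1+z)^{[c]^2}=1+c^2z+\cdots$, the function $\theta_k(cv)-c^{2k}\theta_k(v)$ is a linear combination of $\theta_0,\dots,\theta_{k-1}$. So the same is true of $\eta_k-\theta_k$.

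We can now state the main theorem.

\begin{thm}\label{main}
Let $s\ge1$, $n\ge2s+3$ and $D\le(s-1)(p-1)$. Then
\[
\dim\W_D(V)=\sum_{i\ge0}a_n\bigl(D-i(p-1)\bigr).
\]
The space $\W_D(V)$ is spanned by the functions $\eta_kh$, where $h$ is a homogeneous polynomial such that $D-k(p+1)-\deg h$ is a non-negative multiple of $p-1$.
\end{thm}

\begin{cor}\label{rank}
If $n\ge2s+3$, then
\[
\rank_pM_s=|X|-\sum_{j=1}^{s-1}a_n\bigl(j(p-1)\bigr).
\]
\end{cor}

\begin{proof}
Regard a function on $X$ as a function on $C(V)$ which is invariant under scalars and vanishes at $0$. The maximal singular subspaces have dimension greater than $s$. Applying Lemma \ref{ham} to each of them, we see that the null space of $M_s$ is $\{f\in\W_{(s-1)(p-1)}(V)\mid f(0)=0\}$. The space $\W_{(s-1)(p-1)}(V)$ contains the constants, and $a_n(0)=1$. So the corollary follows from the theorem.
\end{proof}

\para\label{cell}
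We shall prove the theorem by splitting off the first hyperbolic plane. Write the vectors of $V$ as $(x,y,w)$, where $x=x_1$, $y=y_1$, and $w$ lies in a non-degenerate space $E$ of dimension $n-2$. Thus $Q(x,y,w)=xy+Q(w)$. For a function $f$ on $C(V)$, define a function on $E$ by
\[
\pi f(w)=f(1,-Q(w),w).
\]
Let $U\subset E$ be singular and let $w_0\in E$. The vector $(1,-Q(w_0),w_0)$ and the vectors $(0,-B(w_0,u),u)$, $u\in U$, span a singular subspace $U(w_0)$ of $V$. Its vectors with $x=1$ are the $(1,-Q(w),w)$ with $w\in w_0+U$.

Let $\A_D(E)$ be the space of functions on $E$ having degree at most $D$ on every coset of every singular subspace. By what precedes, we have a linear map
\[
\pi:\W_D(V)\to\A_D(E).
\]
For $j,r\ge0$ put $\omega(j,r)=j+r+\lfloor r/p\rfloor$, and define a graded subspace of $R(E)$ by
\[
Y_D=\sum_{\omega(j,r)\le D}Q^{(r)}R_j .
\]

\begin{prop}\label{key}
Let $E$ be a non-degenerate quadratic space, and put $N=\lfloor(\dim E-1)/2\rfloor$. Assume that $N\ge 1$ and $0\le D\le(N-1)(p-1)$. Then the symbols of the functions in $\A_D(E)$ lie in $Y_D$, and
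\[
\dim Y_D=\sum_{i\le D}a_{\dim E+1}(i).
\]
\end{prop}

\para
The proof of Proposition \ref{key} is postponed to \ref{proofkey}. We take it for granted in the rest of this section, and determine the image and the kernel of $\pi$. We assume that $n,s,D$ are as in the theorem and that $D\ge0$. Then $N\ge s$, so the proposition applies to $E$.

\begin{lem}\label{image}
The images under $\pi$ of the functions $\eta_kh$ in Theorem \ref{main} span $\A_D(E)$, and $\dim\A_D(E)=\dim Y_D$.
\end{lem}

\begin{proof}
We first show that $\pi\eta_k$ has degree at most $2pk$, with symbol $Q^{(pk)}$. By \ref{eta} it suffices to prove this for $\pi\theta_k$.

Put $G(w)=\wt Q([w])$ and $y=-Q(w)$. Write $-[y]=c+pt$ with $c\in\{0,\dots,p-1\}$ and $t\in\Z_p$. At the vector $(1,y,w)$ we have $G=c+p(\Phi+t)$. By Lucas' theorem, $\binom{\Phi+t}{k}\equiv\binom G{pk}$ modulo $p$. Hence
\[
\pi\theta_k\equiv\sum_{i=0}^k\binom{G}{p(k-i)}\binom{-t}{i}.
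\]
The second factor is a function of $Q(w)$, so modulo $p$ it has degree at most $2(p-1)$. The function $G$ has type $2$. By Lemma \ref{type}, the terms with $i\ge1$ have degree less than $2pk$, and the term with $i=0$ has symbol $Q^{(pk)}$, as asserted.

Now let $\omega(j,r)\le D$, and write $r=pk+r_0$ with $0\le r_0<p$. Then $\omega(j,r)=k(p+1)+r_0+j$. If $h(w)$ is homogeneous of degree $j$, then
\[
\eta_k\,x^{D-\omega(j,r)}\,y^{r_0}\,h(w)
\]
is one of the functions in the theorem. Its image under $\pi$ has degree at most $j+2r$, and its symbol is $(-1)^{r_0}r_0!\,Q^{(r)}h$. So the symbols of the functions in the span of these images fill $Y_D$. The lemma now follows from Proposition \ref{key}.
\end{proof}

\begin{lem}\label{kernel}
The kernel of $\pi$ consists of the functions
\[
(1-x^{p-1})\sum_{i=0}^{p-1}y^ig_i(w),\qquad g_i\in\W_{D-(p-1)-i}(E).
\]
\end{lem}

\begin{proof}
Put $D'=D-(p-1)$. By homogeneity, a function $f$ in the kernel is supported on $\{x=0\}\cap C(V)=\F\times C(E)$. There it is uniquely of the form $\sum_iy^ig_i(w)$. The condition $f(cv)=c^Df(v)$ means that $g_i(cw)=c^{D'-i}g_i(w)$ for all $i$.

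Assume that $g_i\in\W_{D'-i}(E)$ for all $i$, and let $S\subset V$ be singular. Then $S\cap\{x=0\}$ projects onto a singular subspace of $E$. So $f$ has degree at most $D'$ on $S\cap\{x=0\}$, and at most $D$ on $S$.

Conversely, let $f$ be in the kernel, and let $U$ be a maximal singular subspace of $E$. We must show that $f$ has degree at most $D'$ on the singular subspace $\{(0,y,u)\mid y\in\F,\ u\in U\}$. Suppose that its degree $d$ satisfies $D'<d\le D$, and let $\sum_iy^iG_i$ be its symbol, where $G_i\in R(U)$.

For any $\ell\in U^*$, the graph $y=\ell(u)$ is the hyperplane $x=0$ in $U(w_0)$ for a suitable $w_0$. Since $f$ has degree at most $D$ on $U(w_0)$ and vanishes off this hyperplane, it has degree at most $D'$ on the graph. Hence $\sum_i\ell^iG_i=0$. Replacing $\ell$ by $c\ell$ for all $c\in\F$, we get $\ell^iG_i=0$ for each $i$. As $i<p$, the elements $\ell^i$ span $R_i(U)$. Since $d\le D\le(p-1)\dim U$, the perfect pairing in \ref{symbol} shows that $G_i=0$ for all $i$. This is a contradiction.
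\end{proof}

\para
We prove Theorem \ref{main} by induction on $s$. Both assertions are trivial for $D<0$, so let $D\ge0$. The spaces in Lemma \ref{kernel} are zero if $s=1$. If $s>1$, the theorem holds for them by induction, with $(n-2,s-1)$ in place of $(n,s)$. Since $A_{n-2}(z)T(z)=A_{n-1}(z)$, we obtain
\[
\dim\ker\pi=[z^D]\,\frac{z^{p-1}A_{n-1}(z)}{1-z^{p-1}} .
\]
By Lemma \ref{image} and Proposition \ref{key}, the image of $\pi$ has dimension $[z^D]A_{n-1}(z)/(1-z)$. The dimension formula now follows from the identity
\[
\frac1{1-z}+\frac{z^{p-1}}{1-z^{p-1}}=\frac{T(z)}{1-z^{p-1}} .
\]
On $\{x=0\}$, the function $\eta_k$ for $V$ coincides with the function $\eta_k$ for $E$. So the spanning assertion follows from the two lemmas and the induction hypothesis. Thus the theorem is reduced to Proposition \ref{key}.

\rem\label{last}
Take $p=2$, $n=12$ and $s=4$. The null space of $M_4$ has dimension $12+65+209=286$. The functions of degree at most $3$ on $V$ which vanish at $0$ form a space of dimension $298$. Thirteen independent ones, namely $Q$ and its products with the coordinates, vanish on the quadric. Hence the polynomials do not exhaust the null space.

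The formula (**) does not hold without a restriction on $n$. For $p=3$, $n=5$ and $s=2$ it would give $26$. But this geometry is dual to the symplectic quadrangle of order $3$, whose $3$-rank is $25$ by [CSX1].

\section{Polynomial functions along the singular flats}

\para\label{setup}
This section is devoted to Proposition \ref{key}, and we keep its hypotheses. Write
\[
E=H_1\perp\dots\perp H_N\perp E_0,
\]
where the $H_i$ are hyperbolic planes and $E_0$ is non-degenerate of dimension $1$ or $2$. Let $e_i,e_i'$ be a basis of $H_i$ with dual coordinates $x_i,y_i$, such that $Q|_{H_i}=x_iy_i$. We call $e_i$ and $e_i'$ partners, and denote the partner of $a$ by $a^*$. Fix also a basis of $E_0$. Put
\[
h(j)=[z^j]\,(1-z^2)T(z)^{\dim E}.
\]
For $j=a(p-1)+b\le N(p-1)$ with $0\le b<p-1$, we put
\[
v_j=e_1^{p-1}\cdots e_a^{p-1}e_{a+1}^b\in\check R_j .
\]
For $g\in R_j$, let $c_j(g)$ be the coefficient of $x_1^{p-1}\cdots x_a^{p-1}x_{a+1}^b$ in $g$. Up to a non-zero scalar, this is the pairing of $g$ with $v_j$. Let $S_j\subset\check R_j$ be the span of the $O(E)$-conjugates of $v_j$.

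\para\label{words}
We attach a word to each monomial of $\check R(E)$. If the exponents of $e_i,e_i'$ are $\alpha_i,\beta_i$, the $i$-th segment of the word consists of $\min(\alpha_i,\beta_i)$ closing brackets followed by $p-1-\max(\alpha_i,\beta_i)$ opening brackets. We concatenate the segments for $i=1,\dots,N$ and match the brackets in the usual way. The variables from $E_0$ are ignored. The defect of a monomial is the number of its unmatched closing brackets. A monomial is called admissible if its defect is zero, and pure if its word has no closing bracket and it involves no variable from $E_0$.

\begin{lem}\label{count}
Let $j\le N(p-1)$.
\begin{enumerate}
\item There are $h(j)$ admissible monomials of degree $j$.
\item There are at most $h(j)$ monomials of degree $j+2r$ and defect $r$.
\item A monomial of degree $d$ and defect $r$ has an admissible divisor of each degree between $0$ and $d-r$.
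\end{enumerate}
\end{lem}

\begin{proof}
In a word of a monomial of degree $d$, the opening brackets outnumber the closing ones by at least $N(p-1)-d$. So a monomial of degree $j-2$ has an unmatched opening bracket. Turn the leftmost one into a closing bracket. If it lies in the $i$-th segment, this amounts to multiplying by $e_ie_i'$. The matched pairs do not change, and the defect increases by one. The operation is undone by reversing the rightmost unmatched closing bracket. Hence it is a bijection from the monomials of degree $j-2$ onto the non-admissible monomials of degree $j$, which gives (i). Applying the inverse operation $r$ times, we get (ii).

Lowering the smaller of $\alpha_i,\beta_i$ by one deletes a closing bracket and changes nothing else. Deleting the unmatched closing brackets gives an admissible divisor of degree $d-r$. We can then delete the other closing brackets one at a time, and finally remove the remaining letters, without losing admissibility. This proves (iii).
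\end{proof}

\para\label{order}
Give $e_i'$ the weight $(2p)^{N-i}$, give $e_i$ the opposite weight, and give $E_0$ the weight $0$. The weight of a monomial determines all the differences $\alpha_i-\beta_i$. We order the monomials of a given degree as follows. The monomial of smaller weight is the larger one. In case of a tie we prefer the larger degree in $E_0$, then the larger degree in $H_N$, then in $H_{N-1}$, and so on. The remaining ties are broken lexicographically. This order is compatible with multiplication.

\begin{lem}\label{lead}
If $j\le(N-1)(p-1)+1$, every admissible monomial of degree $j$ is the leading monomial of an element of $S_j$. In particular $\dim S_j\ge h(j)$.
\end{lem}

\begin{proof}
For $a,b\in E$, let $X_{a,b}$ be the endomorphism $w\mapsto B(a,w)b-B(b,w)a$ of $E$. These span a Lie algebra $\g$, which acts on $\check R(E)$ by derivations. Let $M$ be the $\g$-module generated by $v_j$. It is graded by weight. We proceed in four steps.

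\smallskip
(a) \emph{$M$ contains all the pure monomials of degree $j$.} Let $a,b$ be basis vectors of two different planes $H_i$. Then $X_{a^*,b}$ sends $a$ to $b$ and $b^*$ to $-a^*$, and it kills the other basis vectors. Applied to a pure monomial which involves $a$ but not $b^*$, it replaces one letter $a$ by $b$, with a non-zero coefficient, provided that the exponent of $b$ is less than $p-1$. In this way we can move letters freely between the planes.

By the bound on $j$, we can arrange that any given plane $H_i$ carries at most one letter, say $a$. Choose $t,t'\in E_0$ with $B(t,t')=1$. Then $X_{a^*,t'}X_{a^*,t}$ replaces this letter by $-a^*$. These moves are reversible and connect all the pure monomials.

\smallskip
(b) For $i\le N(p-1)$, let $M_i'$ be the module generated by the pure monomials of degree $i$ under the operators $X_{a,b}$ with $a,b\in H_1+\dots+H_N$. \emph{Each admissible monomial $m$ of degree $i$ in the variables $e_k,e_k'$ is the leading monomial of a weight vector in $M_i'$.}

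We use induction on the number of closing brackets, the case of a pure monomial being clear. Let the first closing bracket lie in the $l$-th segment. There is an opening bracket in the $k$-th segment for some $k<l$. Let $a$ be a variable of $H_k$ with the larger exponent in $m$, and $b$ a variable of $H_l$ with the smaller exponent. Put $m'=ma/b$. Its word is obtained by deleting an opening bracket from the $k$-th segment and a closing bracket from the $l$-th. Hence $m'$ is admissible, and by induction it is the leading monomial of a weight vector $w\in M_i'$.

The operator $X_{a^*,b}$ is a sum of two terms. The first replaces $a$ by $b$, and so moves a letter from $H_k$ to $H_l$. The second moves a letter from $H_l$ to $H_k$. The exponent of $a$ in $m'$ lies between $1$ and $p-1$. It follows that $X_{a^*,b}w$ has leading monomial $m$.

\smallskip
(c) \emph{Each admissible monomial of degree $j$ is the leading monomial of a weight vector in $M$.} For $a\in H_1+\dots+H_N$, let $d_a$ be the derivation $w\mapsto B(a,w)$. For $t\in E_0$, the operator $X_{a,t}$ is the sum of $t\,d_a$ and a term which lowers the degree in $E_0$.

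The span of the spaces $d_aM_i'$ is stable under the operators used in (b), and it contains the pure monomials of degree $i-1$. So it contains $M_{i-1}'$. By (a) we have $M_j'\subset M$. Hence, for any monomial $t_1\cdots t_c$ in the basis of $E_0$ and any $w\in M_{j-c}'$, the module $M$ contains $t_1\cdots t_c\,w$ modulo terms of lower degree in $E_0$. Now apply (b).

\smallskip
(d) Let $S_j^0$ be the span of the lowest weight components of the elements of $S_j$. It remains to show that $M\subset S_j^0$. The part of $\g$ of positive weight is spanned by the operators $X=X_{e_i',b}$, where $b$ is a basis vector of $E_0$ or of some $H_l$ with $l>i$. The map
\[
w\mapsto w+Xw-Q(b)B(e_i',w)e_i'
\]
belongs to $O(E)$. It acts on $\check R(E)$ as $1+X$, modulo terms which raise the weight by more than $X$ does. Hence $S_j^0$ is stable under $X$.

The vector $v_j\in S_j^0$ is killed by the part of $\g$ of negative weight, and it is an eigenvector for the part of weight zero. By the Poincar\'e--Birkhoff--Witt theorem, it generates $M$ under the part of positive weight. Thus $M\subset S_j^0$.
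\end{proof}

\para\label{detect}
We filter $R_d$ by the subspaces
\[
R_{d,r}=\sum_{r'\ge r}Q^{(r')}R_{d-2r'}\qquad(r\ge0),
\]
and put $R_{d,r}=R_d$ for $r<0$. Let $\Omega\in R(E)$ be the monomial of top degree. A homogeneous element $\tau\in R(E)$ is called a detector of type $(j,r)$ if $Q^{(r')}\tau=0$ for $r'>r$, and $Q^{(r)}\tau$ is a non-zero multiple of $\Omega/(x_1^{p-1}\cdots x_a^{p-1}x_{a+1}^b)$, in the notation of \ref{setup}. In this case, for $g_0\in R_j$ and $g\in Q^{(r)}g_0+R_{j+2r,r+1}$, we have
\begin{equation*}\tag{\ref{detect}.1}
\tau g\ne0\quad\text{if and only if}\quad c_j(g_0)\ne0 .
\end{equation*}
Detectors will be constructed as products. Suppose that $E$ is an orthogonal sum of spaces $(E_i,Q_i)$, and that $\tau_i\in R(E_i)$ is killed by $Q_i^{(r')}$ for $r'>r_i$. Put $\tau=\prod\tau_i$ and $r=\sum r_i$. By \ref{div}, $\tau$ is killed by $Q^{(r')}$ for $r'>r$, and
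\begin{equation*}\tag{\ref{detect}.2}
Q^{(r)}\tau=\prod_iQ_i^{(r_i)}\tau_i .
\end{equation*}

\begin{lem}\label{ann}
\begin{enumerate}
\item The elements of $R_d$ which are killed by $S_{D+1}$ form the subspace $R_{d,d-D}$.
\item If $j+r\le D$, then multiplication by $Q^{(r)}$ induces an isomorphism
\[
R_j/S_j^\perp\to R_{j+2r,r}/R_{j+2r,r+1},
\]
and these spaces have dimension $h(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j+r\le D$, and write $v_j=\prod e_i^{\alpha_i}$. Choose $\beta_i\ge0$ such that $\sum\beta_i=r$ and $\alpha_i+\beta_i\le p-1$. By (\ref{detect}.2), the monomial $\Omega/\prod x_i^{\alpha_i+\beta_i}y_i^{\beta_i}$ is a detector of type $(j,r)$. We apply (\ref{detect}.1) to it and to its $O(E)$-conjugates. It follows that the kernel of the surjection
\[
Q^{(r)}:R_j\to R_{j+2r,r}/R_{j+2r,r+1}
\]
is contained in $S_j^\perp$. Thus, by Lemma \ref{lead},
\begin{equation*}\tag{\ref{ann}.1}
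\dim R_{d,d-D}\ \ge\ \sum_r\dim S_{d-2r}\ \ge\ \sum_rh(d-2r),
\end{equation*}
where $r$ runs over the integers with $\max(0,d-D)\le r\le d/2$.

Let $Z$ be the space of elements of $R_d$ killed by $S_{D+1}$. The space $S_{D+1}$ is spanned by products of $D+1$ vectors lying in a common singular subspace. If $u,u'$ lie in such a subspace, then $\partial_uQ^{(r)}=B(u,\cdot)Q^{(r-1)}$ and $\partial_{u'}B(u,\cdot)=0$. So $S_{D+1}$ kills $Q^{(r)}R_j$ whenever $j+r\le D$, and $R_{d,d-D}\subset Z$.

On the other hand, $Z$ is dual to the component of degree $d$ of $\check R(E)/(S_{D+1})$. By Lemma \ref{lead}, this component is spanned by the monomials having no admissible divisor of degree $D+1$. By Lemma \ref{count} (iii), these have defect at least $d-D$. So Lemma \ref{count} (ii) gives $\dim Z\le\sum_rh(d-2r)$, with the same range of $r$. Hence $Z=R_{d,d-D}$, and equality holds everywhere in (\ref{ann}.1). Both assertions follow.
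\end{proof}

Lemma \ref{ann} takes into account only the effect of differences on symbols, and it yields the bound $j+r\le D$. The additional term $\lfloor r/p\rfloor$ in $\omega(j,r)$ will come from sums over smaller quadrics.

\begin{lem}\label{test}
Assume that $j+k(p+1)=D+1$ with $j\ge0$ and $k\ge1$. Then there is a function $\mu$ on $E$ whose symbol is a detector of type $(j,pk)$, and such that $\sum_{w\in E}\mu(w)f(w)=0$ for all $f\in\A_D(E)$.
\end{lem}

\begin{proof}
We say that a function on a quadratic space has depth $\delta$ if it is a linear combination of functions $1_Ug$, where $1_U$ is the indicator function of a singular subspace $U$, and $\deg g\le(p-1)\dim U-\delta$. Depths add when we form products over an orthogonal sum. By (\ref{symbol}.1), a function of depth $D+1$ on $E$ is orthogonal to $\A_D(E)$. We build $\mu$ from three kinds of factors. In each case $\Omega$ denotes the top monomial of the space under consideration.

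\smallskip
(a) On any summand, the indicator function of $0$ has depth $0$ and symbol $\pm\Omega$.

\smallskip
(b) On a hyperbolic plane, for $0\le b\le p-1$, the function $(1-y^{p-1})x^{p-1-b}$ has depth $b$. Its symbol is $-\Omega/x^b$, which is killed by $Q^{(r)}$ for $r>0$.

\smallskip
(c) Let $1\le\kappa\le p-1$, put $c=p-1-\kappa$, and let $0\le b\le c$. On a sum of $\kappa+2$ hyperbolic planes, consider the function
\[
(1-Q^{p-1})\,x_1^{c-b}y_1^c .
\]
Its first factor is the indicator function of the cone. This equals $\sum_U1_U$, where $U$ runs over one of the two families of maximal singular subspaces. Indeed, the family has $\prod_{i=1}^{\kappa+1}(p^i+1)$ members, and $\prod_{i=1}^{\kappa}(p^i+1)$ of them contain a given non-zero singular vector. Hence our function has depth
\[
(\kappa+2)(p-1)-(2c-b)=\kappa(p+1)+b .
\]
Its symbol is $\tau=Q^{(p-1)}x_1^{c-b}y_1^c$, and
\[
Q^{(r)}\tau=\binom{r+p-1}{p-1}Q^{(r+p-1)}x_1^{c-b}y_1^c .
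\]
The degree of this element in the variables $y_i$ is $(\kappa+2)(p-1)+r-p\kappa$. So it vanishes for $r>p\kappa$. For $r=p\kappa$ the binomial coefficient is $1$ modulo $p$, and only the term $(x_1y_1)^\kappa\prod_{i>1}(x_iy_i)^{p-1}$ of $Q^{(r+p-1)}$ contributes. Thus $Q^{(p\kappa)}\tau$ is a non-zero multiple of $\Omega/x_1^b$.

\smallskip
Now write $k=(l-1)(p-1)+\kappa$ with $1\le\kappa\le p-1$, and $j=a(p-1)+b$ with $0\le b<p-1$. We take $l-1$ factors (c) with parameters $(p-1,0)$, and $a$ factors (b) with parameter $p-1$. If $b\le p-1-\kappa$, we add one factor (c) with parameters $(\kappa,b)$. Otherwise we add one factor (c) with parameters $(\kappa,0)$ and one factor (b) with parameter $b$.

This requires $a+k+2l$ hyperbolic planes in the first case, and one more in the second. We have
\[
(a+k+2l-2)(p-1)+b+2\kappa=D+1\le(N-1)(p-1)+1 .
\]
Since $b+2\kappa\ge2$, we get $a+k+2l\le N$. In the second case $b+2\kappa\ge p+1$, and so $a+k+2l\le N-1$. Hence there are enough planes. On the rest of $E$ we use the factor (a).

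The product $\mu$ has depth $j+k(p+1)=D+1$. By (\ref{detect}.2), its symbol is a detector of type $(j,pk)$, after a permutation of the planes.
\end{proof}

\para\label{proofkey}
We are ready to prove Proposition \ref{key}. For fixed $d$, the number $\omega(d-2r,r)$ is a non-increasing function of $r$, and it is at least $d-r$. So the component of degree $d$ of $Y_D$ is a term of the filtration $R_{d,\bullet}$, contained in $R_{d,d-D}$. By Lemma \ref{ann} (ii),
\[
\dim Y_D=\sum_{\omega(j,r)\le D}h(j).
\]
Since $\sum_rz^{r+\lfloor r/p\rfloor}=T(z)/(1-z^{p+1})$, we have
\[
\sum_{j,r}h(j)z^{\omega(j,r)}=A_{\dim E+1}(z).
\]
This gives the formula for $\dim Y_D$.

Let $W_d\subset R_d$ be the space of symbols of the functions in $\A_D(E)$ of degree at most $d$. The space $\A_D(E)$ is stable under $O(E)$ and under translations. Hence $\bigoplus_dW_d$ is stable under $O(E)$ and under the derivations $\partial_u$. All the $(D+1)$-fold differences along a singular subspace kill $\A_D(E)$. So $S_{D+1}$ kills $W_d$, and $W_d\subset R_{d,d-D}$ by Lemma \ref{ann} (i).

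Suppose that $g\in W_d$ does not lie in $Y_D$. Let $r\ge0$ be the largest integer such that $g\in R_{d,r}$, and put $j=d-2r$. Then $j+r\le D<\omega(j,r)$. Thus the integer $k=D+1-j-r$ satisfies $k\ge1$ and $pk\le r$. By Lemma \ref{ann} (ii), after replacing $g$ by a conjugate under $O(E)$, we may assume that
\begin{equation*}\tag{\ref{proofkey}.1}
g\in Q^{(r)}g_0+R_{j+2r,r+1},\qquad g_0\in R_j,\quad c_j(g_0)\ne0 .
\end{equation*}
If $r>pk$, choose $i$ such that $v_{j+1}=v_je_i$, and put $u=e_i'$. Then $B(u,\cdot)=x_i$, and
\[
\partial_ug\in Q^{(r-1)}x_ig_0+R_{j+2r-1,r},\qquad c_{j+1}(x_ig_0)=c_j(g_0).
\]
So $\partial_ug\in W_{d-1}$ satisfies (\ref{proofkey}.1) for the pair $(j+1,r-1)$, and the value of $k$ is unchanged. By repeating this step we may assume that $r=pk$. Then $j+k(p+1)=D+1$.

Take $f\in\A_D(E)$ with symbol $g$, and take $\mu$ as in Lemma \ref{test}, with symbol $\tau$. By (\ref{detect}.1), the product $\tau g$ is a non-zero element of top degree. Hence $\sum_w\mu(w)f(w)\ne0$ by (\ref{symbol}.1). This contradicts Lemma \ref{test}. Therefore $W_d\subset Y_D$ for all $d$, which completes the proof of Proposition \ref{key} and of Theorem \ref{main}.

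\end{document}
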